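\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\dot{\mathcal B}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\poi}{\mathscr P}
\newcommand{\BVA}{\dot{BV}{}^{A}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\lc}{\lesssim}
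\newcommand{\gc}{\gtrsim}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\inn}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}

\title[Weak-type estimates for elliptic systems in $L^1$]{Weak-type estimates for elliptic systems in $L^1$ and nonlinear approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cohen, Dahmen, Daubechies and DeVore showed that the wavelet coefficients of a $BV$ function obey a one-parameter family of weak $\ell^1$ estimates. We prove the corresponding theorem with the gradient replaced by an arbitrary homogeneous elliptic system $A(D)$, and we find the exact range of the parameter. It is determined by one integer computed from the symbol. The same range governs weak-type estimates for difference quotients, Gagliardo--Nirenberg inequalities, and the identification of the real interpolation spaces between $BV^A$ and Besov spaces as spaces of Besov--Sobolev type. In this range wavelet thresholding is bounded on $BV^A$ and minimizes functionals of Rudin--Osher--Fatemi type up to a constant. The Jackson estimate for $N$-term approximation holds precisely for canceling operators.
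\end{abstract}

\maketitle

\section{Introduction and statements of results}

Let $V\neq\{0\}$ and $E$ be finite-dimensional Euclidean spaces, let $m\ge1$, and let
\[
A(D)=\sum_{|\alpha|=m}A_\alpha\partial^\alpha,\qquad A_\alpha:V\to E\ \text{linear},
\]
be a differential operator on $\R^d$. We always assume that $A(D)$ is \emph{elliptic}, that is, $A(\xi)=\sum A_\alpha\xi^\alpha$ is injective for $\xi\ne0$. The norms $\|A(D)u\|_p$ and $\|D^mu\|_p$ are then comparable for $1<p<\infty$. For $p=1$ they are not, except in trivial cases (Ornstein \cite{ornstein}). We ask what the size of $\|A(D)u\|_1$ says about the distribution of $u$ over scales and locations.

For the gradient there is a precise answer. Cohen, DeVore, Petrushev and Xu \cite{cdpx} proved that the Haar coefficients of a function in $BV(\R^2)$ lie in weak $\ell^1$. Cohen, Dahmen, Daubechies and DeVore \cite{cddd} extended this to a family of weighted estimates on $\R^d$, indexed (in our normalization) by $\ga\in\R\setminus[-1,0]$, and used them to interpolate between $BV$ and Besov spaces. Versions with Muckenhoupt weights are in \cite{lyyzz}. The same exceptional interval appears in the weak-type formulas for difference quotients of Brezis, Seeger, Van Schaftingen and Yung \cite{bvy,bsvy}. The Besov--Sobolev spaces $\cB^s_p(\ga,r)$ of Dom\'inguez, Seeger, Street, Van Schaftingen and Yung \cite{dssvy}, whose inhomogeneous versions go back to Krepkogorski\u{\i} \cite{krep}, give a common language for these results.

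The proofs for the gradient use the isoperimetric inequality and the coarea formula, or restriction to lines. These tools are not available for a general system. What is known there are Sobolev-type embeddings, beginning with Bourgain and Brezis \cite{bb}. Van Schaftingen \cite{vs} showed that the limiting Sobolev inequality holds exactly when $A(D)$ is \emph{canceling}, meaning $\bigcap_{\xi\ne0}A(\xi)V=\{0\}$, and Stolyarov \cite{st-hls,st-aniso} obtained the optimal Besov--Lorentz targets. All these embeddings have a target exponent larger than $1$, and they lie on the Sobolev line, which corresponds to the single value $\ga=-d$.

We prove the weak-type theory for every elliptic $A(D)$. The exceptional interval $[-1,0]$ is replaced by $[-n(A),0]$, where
\begin{equation}\label{eq:nA}
n(A)=\max\Big\{\dim W:\ W\subset\R^d\text{ a subspace},\ \bigcap_{\xi\in W\setminus\{0\}}A(\xi)V\ne\{0\}\Big\}.
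\end{equation}
Thus $1\le n(A)\le d$, and $A(D)$ is canceling if and only if $n(A)<d$. One has $n(A)=1$ for the gradient. The same is true for the symmetric gradient, which defines the functions of bounded deformation, because a nonzero quadratic form has at most two linear factors. For the Hodge system $(\mathrm d,\mathrm d^*)$ on $j$-forms with $1\le j\le d-1$ one finds $n(A)=\max\{j+1,d-j+1\}$.

\subsection*{Spaces and wavelets}
Let $\cS_\infty$ be the space of Schwartz functions with all moments zero. Let $L_k=\varphi(2^{-k}D)$, $k\in\Z$, where $\varphi$ is smooth, radial, supported in $\{1/2<|\xi|<2\}$, and $\sum_k\varphi(2^{-k}\xi)=1$ for $\xi\ne0$. Let $\mu_\ga$ be the measure on $\R^d\times\Z$ that equals $2^{-k\ga}\dif x$ on $\R^d\times\{k\}$. As in \cite{dssvy}, but allowing $p=1$, the space $\cB^s_p(\ga,r)\subset\cS_\infty'$ is defined by the quasi-norm
\[
\|u\|_{\cB^s_p(\ga,r)}=\big\|2^{k(s+\ga/p)}L_ku(x)\big\|_{L^{p,r}(\mu_\ga)} .
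\]
For $r=p$ it is the Besov space $\dot B^s_{p,p}$. We write $\BVA$ for the space of $V$-valued $u\in\cS'_\infty$ such that $A(D)u$ is represented by a finite measure. This measure is unique, and its total variation $\|A(D)u\|_\cM$ is the norm. One has $\dot B^m_{1,1}\hookrightarrow\BVA\hookrightarrow\dot B^m_{1,\infty}$.

Fix real, compactly supported orthonormal wavelets $\psi^{(i)}$, $1\le i<2^d$, coming from a multiresolution analysis with a compactly supported orthonormal scaling function, all of class $C^{m+1}$. Let $\cI_k$ be the set of triples $I=(k,l,i)$ with $l\in\Z^d$, and put
\begin{gather*}
Q_I=2^{-k}(l+[0,1)^d),\qquad w_I=2^{-k(d+\ga)},\\
\psi_I(x)=2^{k(d-m)}\psi^{(i)}(2^kx-l),\qquad c_I(u)=2^{km}\int u(x)\psi^{(i)}(2^kx-l)\dif x .
\end{gather*}
For $u$ in a homogeneous space, $c_I(u)$ means $\sum_jc_I(L_ju)$. The normalization is such that $\|A(D)(c\,\psi_I)\|_1\approx|c|$ for $c\in V$. We use the following standard facts \cite{meyer-w,kyriazis}. If the wavelets are of class $C^\ell$ with $\ell>|s|$, then $u=\sum c_I(u)\psi_I$ unconditionally in $\cS'_\infty$ for $u\in\dot B^s_{p,q}$, $1\le p,q\le\infty$. Moreover, for $1<p<\infty$ such a series belongs to $\dot B^s_{p,p}$ exactly when the right side of
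\begin{equation}\label{eq:wavBesov}
\|u\|_{\dot B^s_{p,p}}^p\approx\sum_Iw_I\Big(\frac{|c_I(u)|}{w_I}\Big)^p,\qquad s=m+\frac{\ga}{p'},
\end{equation}
is finite.

\subsection*{Embeddings and non-embeddings}
Our main result is the following. In it $\Delta_h^M$ denotes the difference of order $M$ with step $h$, and $\dif\nu_\ga=|h|^{\ga-d}\dif x\dif h$.

\begin{theorem}\label{thm:main}
Let $A(D)$ be elliptic of order $m$, let $\ga\in\R$, and let $M>m$ be an integer. The following are equivalent.

(i) $\ga\notin[-n(A),0]$.

(ii) $\BVA\hookrightarrow\cB^m_1(\ga,\infty)$.

(iii) For all $u\in\BVA$,
\[
\sup_{\la>0}\ \la\sum_{I:\,|c_I(u)|>\la w_I}w_I\lc\|A(D)u\|_\cM .
\]

(iv) For all Schwartz functions $u$,
\[
\sup_{\la>0}\ \la\,\nu_\ga\big\{(x,h):|\Delta_h^Mu(x)|>\la|h|^{m+\ga}\big\}\lc\|A(D)u\|_1 .
\]
\end{theorem}

Taking $\ga=-d$, we see that \emph{wavelet coefficients map $\BVA$ boundedly to unweighted weak $\ell^1$ if and only if $A(D)$ is canceling}. For the gradient, (iii) is the theorem of \cite{cddd}, where rougher wavelets are allowed, and (iv) follows from \cite{bsvy}. The substance of Theorem \ref{thm:main} is the range $-d\le\ga<-n(A)$, where the estimates depend on the compatibility conditions satisfied by $A(D)u$. We know of no earlier result of this kind for the symmetric gradient or for Hodge systems of degree $2\le j\le d-2$. One cannot in general take $M=m$ in (iv). For $m=M=1$ the left side controls $\|\nabla u\|_1$ by \cite{bsvy}, and Ornstein's theorem applies.

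\subsection*{Harmonic extensions of constrained measures}
Theorem \ref{thm:main} rests on an estimate that needs no ellipticity or rank condition. Let $\cL(D)$ be any homogeneous operator of positive order with real constant coefficients, acting on $E$-valued distributions. For $e\in E$ let $Z_e=\{\xi\in\R^d:\cL(\xi)e=0\}$. Let $n(\cL)$ be the largest dimension of a subspace contained in some $Z_e$ with $e\ne0$. For example, $n(\operatorname{div})=d-1$. Let $\poi_t=e^{-t|D|}$ be the Poisson semigroup. For a finite $E$-valued measure $F$ put
\begin{equation}\label{eq:Gk}
G_k=\poi_{2^{-k}}\big|\poi_{2^{-k}}F\big| .
\end{equation}
This function dominates $|\poi_{2^{1-k}}F|$ and, up to a constant, $|L_kF|$.

\begin{theorem}\label{thm:poisson}
Let $b>n(\cL)$. There is a constant $C$ such that
\[
\sum_{k\in\Z}h_k\meas\{x:G_k(x)>h_k\}\le C\|F\|_\cM
\]
whenever $\cL(D)F=0$ and the numbers $h_k>0$ satisfy $h_{k+1}\ge2^bh_k$ for all $k$.
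\end{theorem}

The thresholds $h_k$ may be adapted to $F$. This yields the next result, in which $G_k^\downarrow$ is the nonincreasing rearrangement of $G_k$.

\begin{corollary}\label{cor:rearr}
If $n(\cL)<d$ and $\cL(D)F=0$, then
\[
\sum_{k\in\Z}2^{-kd}G_k^\downarrow(2^{-kd}t)\lc\frac{\|F\|_\cM}{1+t},\qquad t>0.
\]
\end{corollary}

Integration against $t^{1/p-1}\dif t$ gives $\sum_k2^{-kd/p'}\|L_kF\|_{L^{p,1}}\lc\|F\|_\cM$ for $1<p<\infty$. This is the theorem of Stolyarov \cite{st-hls} in the case of differential constraints, so Corollary \ref{cor:rearr} is an endpoint form of it. Theorem \ref{thm:poisson} and Corollary \ref{cor:rearr} are proved in \S\ref{sec:poisson}.

\subsection*{Interpolation}
Let $1<p_0\le\infty$, $s_0\in\R$, $0<\theta<1$, and set
\begin{equation}\label{eq:param}
\ga=(s_0-m)p_0',\qquad \big(\tfrac1p,s\big)=(1-\theta)\big(\tfrac1{p_0},s_0\big)+\theta(1,m).
\end{equation}

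\begin{theorem}\label{thm:interp}
Assume \eqref{eq:param} and let $1\le r\le\infty$. The identity
\[
[\dot B^{s_0}_{p_0,p_0},\BVA]_{\theta,r}=\cB^s_p(\ga,r)
\]
holds, with equivalent norms, if and only if $\ga\notin[-n(A),0]$.
\end{theorem}

\begin{corollary}\label{cor:GN}
(i) Assume \eqref{eq:param} with $\ga\ne0$, and let $1\le q\le\infty$. The inequality
\[
\|u\|_{\dot F^s_{p,q}}\lc\|A(D)u\|_\cM^\theta\,\|u\|_{\dot B^{s_0}_{p_0,p_0}}^{1-\theta}
\]
holds if and only if $\ga\notin[-n(A),0]$.

(ii) If $1<p<\infty$, $\alpha p'>n(\cL)$ and $\cL(D)F=0$, then
\[
\|(-\Delta)^{-\alpha/2}F\|_p\lc\|F\|_\cM^{1/p}\,\|F\|_{\dot B^{-\alpha p'}_{\infty,\infty}}^{1/p'} .
\]
\end{corollary}

For the gradient see \cite{cddd,ledoux,bm}. Part (i) shows, for instance, that Ledoux's inequality \cite{ledoux}
\[
\|u\|_p\lc\|\nabla u\|_1^{1/p}\|u\|_{\dot B^{1-p'}_{\infty,\infty}}^{1/p'}
\]
remains true with a first order elliptic $A(D)$ in place of $\nabla$ exactly when $p'>n(A)$. For the symmetric gradient this is the whole range $1<p<\infty$. Since $\|F\|_{\dot B^{-d}_{\infty,\infty}}\lc\|F\|_\cM$, part (ii) with $\alpha p'=d$ refines the Bourgain--Brezis inequality for divergence-free fields.

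\subsection*{Nonlinear wavelet approximation}
For $\la>0$ define the thresholding operator
\[
T_\la u=\sum_{I:\,|c_I(u)|>\la w_I}c_I(u)\psi_I .
\]
It depends on $\ga$ through $w_I$. It depends on $A(D)$ only through the order $m$.

\begin{theorem}\label{thm:thresh}
Let $\ga\notin[-n(A),0]$. The following hold uniformly in $\la>0$.

(i) $\|A(D)T_\la u\|_\cM\lc\|A(D)u\|_\cM$ for all $u\in\BVA$.

(ii) Let $1<p<\infty$ and $s=m+\ga/p'$, and let the wavelets be of class $C^\ell$ with $\ell>\max\{m,|s|\}$. For $f\in\BVA+\dot B^s_{p,p}$ put
\[
J_\la(f,v)=\|A(D)v\|_\cM+\la^{1-p}\|f-v\|^p_{\dot B^s_{p,p}} .
\]
Then $J_\la(f,T_\la f)\lc\inf_vJ_\la(f,v)$.
\end{theorem}

In particular, if $2m>n(A)$, then thresholding with $\ga=-2m$ minimizes $\|A(D)v\|_\cM+\la^{-1}\|f-v\|_2^2$ up to a constant. This covers the Rudin--Osher--Fatemi functional \cite{rof} and its analogue for bounded deformation in every dimension.

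Let $\cG_Nu$ be the sum of $N$ terms $c_I(u)\psi_I$ with the largest $|c_I(u)|$.

\begin{corollary}\label{cor:jackson}
Let $j$ be an integer with $0\le j<m$ and $m-j<d$, and let $\frac1q=1-\frac{m-j}d$. The estimate
\[
\|D^j(u-\cG_Nu)\|_q\lc(1+N)^{-(m-j)/d}\|A(D)u\|_\cM,\qquad N\ge0,\quad u\in\BVA,
\]
holds if and only if $A(D)$ is canceling. In that case also $\|A(D)\cG_Nu\|_\cM\lc\|A(D)u\|_\cM$.
\end{corollary}

For the gradient and $\ga=-d$, such results were obtained for the Haar system in \cite{cdpx} and by Wojtaszczyk \cite{woj}. The boundedness of $\cG_N$ on $BV$ for general wavelets was conjectured by Meyer \cite{meyer-o} and proved by Bechler, DeVore, Kamont, Petrova and Wojtaszczyk \cite{bdkpw}.

\subsection*{The method}
We take one idea from Stolyarov \cite{st-hls} and the martingale model of Ayoush, Stolyarov and Wojciechowski \cite{asw}. The $L^1$ norm of $F$ decreases along a semigroup, and where it barely decreases a compactness argument shows that $F$ resembles $e\sigma$, with $e$ a vector and $\sigma$ a positive measure.

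Two further ingredients are needed. The first is an energy bound for positive measures with spectrum near an algebraic cone, whose exponent is the largest dimension of a subspace \emph{inside} the cone (Proposition \ref{prop:energy}). The dimension estimates in \cite{adhr,st-dim} use instead a subspace that meets the cone only at the origin. This gives a weaker exponent already for the cone $\xi_1^3+\xi_2^3+\xi_3^3=0$. The relevance of the integer $d-n(\cL)$ was pointed out in \cite{adhr}, where it is called $\ell^*$ and conjectured to be the least dimension of a constrained measure; see also \cite{ayoush,ar,spst}. The second ingredient is a truncated mass that stays below $\|F\|_\cM$ and whose increments over scales dominate the terms in Theorem \ref{thm:poisson}, up to a summable error (Lemma \ref{lem:step}).

\subsubsection*{Notation}
$B_R$ is the closed ball of radius $R$ about $0$, and $p'$ is the conjugate exponent. We use $\widehat f(\xi)=\int f(x)e^{-i\inn x\xi}\dif x$ and write $\spec f$ for the support of $\widehat f$. An element of $\cS'_\infty$ with a representative in $L^p$, $p<\infty$, is identified with that representative. Implicit constants may depend on $d$, the operators, the wavelets and the exponents.

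\subsubsection*{Structure of the paper}
The energy bound is proved in \S\ref{sec:energy} and Theorem \ref{thm:poisson} in \S\ref{sec:poisson}. The two directions of Theorem \ref{thm:main} occupy \S\ref{sec:emb} and \S\ref{sec:nonemb}. Interpolation is treated in \S\ref{sec:interp} and thresholding in \S\ref{sec:thresh}.

\section{An energy estimate for positive measures}\label{sec:energy}

In this section $\sigma$ and $\rho$ are finite positive measures, and cones are closed and contain $0$. Fix an even Schwartz function $\phi\ne0$ with spectrum in $B_{1/2}$, and let
\[
\chi=(1+|\cdot|)^{-d-1}*|\phi|^2 .
\]
Then $\chi$ is even, $\chi(x)\approx(1+|x|)^{-d-1}$, and $\spec\chi\subset B_1$. For $R>0$ define
\[
\sigma_R(x)=R^d\int\chi(R(x-y))\dif\sigma(y),\qquad
\cN_Ru(x)=\Big(R^d\int\chi(R(x-y))^2|u(y)|^2\dif y\Big)^{1/2}.
\]
For $t>d$ and $K\ge1$, the convolution of $(1+|x|)^{-t}$ with $K^d(1+K|x|)^{-t}$ is comparable to $(1+|x|)^{-t}$. Hence, uniformly in $K\ge1$,
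\begin{equation}\label{eq:basic}
(\sigma_{KR})_R\approx\sigma_R,\qquad \cN_R(\cN_{KR}u)\approx\cN_Ru,\qquad \|\cN_Ru\|_2\approx\|u\|_2 .
\end{equation}
We also have
\begin{equation}\label{eq:comm}
\chi\cdot\sigma_K\lc(\chi\sigma)_K+\|\chi\sigma\|_\cM\,\chi .
\end{equation}
Indeed, if $|z|\le2\max\{1,|y|\}$ then $\chi(y)\lc\chi(z)$, and otherwise $K^d\chi(K(y-z))\lc\chi(z)$. This argument does not require $\sigma$ to be finite.

\begin{defn}
A cone $Z\subset\R^d$ \emph{has exponent} $a\ge0$ if
\[
\|\sigma_R\|_2^2\lc R^a\|\sigma\|_\cM^2\quad\text{for all $R\ge1$ and all $\sigma\ge0$ with }\spec\sigma\subset Z+B_1 .
\]
\end{defn}

Since $\widehat\chi(0)\ne0$, there is $c>0$ with
\begin{equation}\label{eq:planch}
\int_{B_{cR}}|\widehat\sigma|^2\lc\|\sigma_R\|_2^2\lc\int_{B_R}|\widehat\sigma|^2 ,
\end{equation}
and this holds for complex measures too. So $\|\sigma_R\|_2^2$ may be replaced by $\int_{B_R}|\widehat\sigma|^2$ in the definition, and every cone has exponent $d$. By dilation, $B_1$ may be replaced by any fixed ball $B_C$.

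\begin{proposition}\label{prop:energy}
Let $Z\subset\R^d$ be the zero set of a real homogeneous polynomial $P$ with $P(0)=0$. If $Z$ contains no subspace of dimension larger than $n$, then $Z$ has every exponent larger than $n$.
\end{proposition}

We need two lemmas. Write $Z^\eta=\{\xi:\dist(\xi,Z)\le\eta|\xi|\}$.

\begin{lemma}\label{lem:local}
Let the cone $Z$ have exponent $a$.

(i) If $\spec\sigma\subset Z+B_{3R}$ and $K\ge1$, then $\cN_R(\sigma_{KR})\lc K^{a/2}\sigma_R$ pointwise.

(ii) For each $a'>a$ there is $\eta>0$ such that $Z^\eta$ has exponent $a'$.
\end{lemma}

\begin{proof}
In (i) we may take $R=1$ and evaluate at the origin. The measure $\chi\sigma$ has spectrum in $Z+B_4$ and mass $\sigma_1(0)$. By \eqref{eq:comm}, $\|\chi\sigma_K\|_2\lc K^{a/2}\sigma_1(0)$, as claimed.

For (ii) let $\eta=1/K$, $\spec\sigma\subset Z^\eta+B_1$ and $R\ge1$. The positive function $\sigma_{KR}$ has spectrum in $(Z^\eta+B_1)\cap B_{KR}\subset Z+B_{3R}$. Apply (i) to it and take $L^2$ norms. By \eqref{eq:basic},
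\[
\|\sigma_{KR}\|_2\le CK^{a/2}\|\sigma_R\|_2
\]
with $C$ independent of $K$. Choose $K\ge2$ with $CK^{a/2}\le K^{a'/2}$ and iterate, starting from $\|\sigma_1\|_2\lc\|\sigma\|_\cM$. This gives the bound when $R$ is a power of $K$, and \eqref{eq:planch} gives it for all $R\ge1$.
\end{proof}

Fix a Schwartz function $\vartheta$ on $\R$ with $\widehat\vartheta=1$ on $[-7,7]$. For a unit vector $\omega$ let
\[
X_{\omega,R}\,g(x)=\int_\R g(x-t\omega/R)\,|\vartheta(t)|\dif t .
\]

\begin{lemma}\label{lem:tube}
Let $d\ge2$ and $b>n\ge0$. Let $Z$ be a cone such that, for each hyperplane $H$ through $0$, the cone $Z\cap H$ has every exponent larger than $n$ in $H$. Then
\[
\cN_R(X_{\omega,R}\,\sigma_{KR})\lc K^{b/2}\sigma_R ,
\]
uniformly in $\omega$, in $K,R\ge1$, and in $\sigma$ with $\spec\sigma\subset Z+B_1$.
\end{lemma}

\begin{proof}
Let $\spec\rho\subset Z+B_2$, and let $\rho^H$ be the image of $\rho$ under the orthogonal projection onto $H$. It is a positive measure with Fourier transform $\widehat\rho|_H$. We claim that, uniformly in $H$,
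\begin{equation}\label{eq:hyper}
\int_{H\cap B_K}|\widehat\rho|^2\lc K^b\|\rho\|_\cM^2 .
\end{equation}
By compactness it suffices to consider $H$ near a fixed $H_0$. By Lemma \ref{lem:local}(ii), some cone $Z'=(Z\cap H_0)^\eta$, formed within $H_0$, has exponent $b$. Again by compactness, there is $c>0$ with $\dist(\xi,Z)\ge2c|\xi|$ for $\xi\in H_0\setminus Z'$. Let $H=OH_0$, where $O$ is a rotation with $\|O-\mathrm{Id}\|\le c$. If $\xi\in H_0\setminus Z'$ and $O\xi\in Z+B_2$, then $|\xi|\le2/c$. Thus $\rho^H$, rotated to $H_0$, has spectrum in $Z'+B_{2/c}$, and \eqref{eq:hyper} follows.

Now take $H=\omega^\perp$. The function $\widehat\rho(\cdot+t\omega)$ on $H$ is the Fourier transform of a complex measure whose variation is at most $\rho^H$. Since the kernel $\chi$ is positive, \eqref{eq:planch} in $H$ shows that this function also satisfies \eqref{eq:hyper}. Integrating in $t$ gives
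\begin{equation}\label{eq:slab}
\int_{|\xi|\le K,\ |\inn\xi\omega|\le1}|\widehat\rho|^2\lc K^b\|\rho\|_\cM^2 .
\end{equation}

To prove the lemma we may take $R=1$ and evaluate at the origin. Put $\rho=\chi\sigma$, and let $\chi^{(1)}$ be the function $\chi$ in dimension one. We have $\chi(y)\lc(1+|t|)^{d+1}\chi(y-t\omega)$ and $(1+|t|)^{d+1}|\vartheta(t)|\lc\chi^{(1)}(t)$. So \eqref{eq:comm} gives
\[
\chi(y)X_{\omega,1}\sigma_K(y)\lc\int_\R\big(\rho_K+\|\rho\|_\cM\chi\big)(y-t\omega)\,\chi^{(1)}(t)\dif t .
\]
The Fourier transform of the term containing $\rho_K$ is $O(|\widehat\rho|)$ and is supported in the region of \eqref{eq:slab}. Hence the right side has $L^2$ norm $\lc K^{b/2}\|\rho\|_\cM=K^{b/2}\sigma_1(0)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:energy}]
The cases $Z=\R^d$ and $Z=\{0\}$ are trivial, and they cover $d=1$. We use induction on $d$. So we may assume that $P\ne0$ and that Lemma \ref{lem:tube} applies to $Z$. Let $s$ be the infimum of the exponents of $Z$, and suppose that $s>n$. Fix $b\in(n,s)$ such that $\kappa=(s-b)/2\le1$.

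Call a real polynomial $q$ \emph{negligible} if there is $\eps>0$ such that
\begin{equation}\label{eq:negl}
\int|q(\xi/R)|^2\,|\widehat{\sigma_R}(\xi)|^2\dif\xi\lc R^{s-\eps}
\end{equation}
for all $R\ge1$ and all probability measures $\sigma$ with spectrum in $Z+B_1$. The polynomial $P$ is negligible, because $|P(\xi/R)|\lc1/R$ on $(Z+B_1)\cap B_R$. We shall show that the first derivatives of a negligible polynomial are negligible. Then a nonzero constant is negligible, which contradicts the definition of $s$.

Assume \eqref{eq:negl}, and set
\[
\beta=\min\{\eps/10,1/3\},\qquad a=s+\beta\kappa/2,\qquad \delta=R^{-\beta}.
\]
Note that $Z$ has exponent $a$. Let $K\ge2$ be a constant to be chosen. We may assume that $R$ is large in terms of $K$ and $q$. Let $J$ be the largest integer with $K^J\le1/\delta$, and put $R_j=K^j\delta^3R$. Then $1\le R_0\le R_J\le\delta^2R$.

\emph{Step 1: decomposition.} Write $\sigma_R=g'+g''$, where $\widehat{g'}$ is the restriction of $\widehat{\sigma_R}$ to $\{|q(\xi/R)|\le\delta^4\}$. By \eqref{eq:negl},
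\begin{equation}\label{eq:gpp}
\|g''\|_2^2\lc\delta^{-8}R^{s-\eps}\le\delta^2R^s .
\end{equation}
Let $\omega$ run through a finite $1/K$-net of the unit sphere, and let
\[
Y_\omega=\Big\{\xi\in B_R:\ |\nabla q(\xi/R)|\ge2\delta,\ \ \Big|\frac{\nabla q(\xi/R)}{|\nabla q(\xi/R)|}-\omega\Big|\le\frac1K\Big\}.
\]
Choose a smooth $\zeta_\omega$ that equals $1$ on $Y_\omega$, is supported in $Y_\omega+B_{R_J}$, and satisfies $|\partial^\alpha\zeta_\omega|\lc R_J^{-|\alpha|}$. With $u_\omega=\zeta_\omega(D)g'$ we have
\begin{equation}\label{eq:split}
\int|\nabla q(\xi/R)|^2|\widehat{\sigma_R}(\xi)|^2\dif\xi\lc\delta^2R^a+\|g''\|_2^2+\sum_\omega\|u_\omega\|_2^2 .
\end{equation}
Fix $\omega$ and write $u=u_\omega$.

\emph{Step 2: $u$ is spread out in the direction $\omega$.} We claim that
\begin{equation}\label{eq:submean}
\cN_{R_{j+1}}u\le X_{\omega,R_j}(\cN_{R_{j+1}}u),\qquad0\le j<J .
\end{equation}
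Each $\xi\in\spec u$ lies within $\delta^2R$ of $Y_\omega$. For large $R$ it follows that $|\nabla q(\xi/R)|\ge\delta$ and that the direction of $\nabla q(\xi/R)$ is within $2/K$ of $\omega$. Also $|q(\xi/R)|\le\delta^4$. So if $\xi_1,\xi_2\in\spec u$ and $|\xi_1-\xi_2|\le2R_{j+1}$, Taylor's formula gives
\[
|\inn{\xi_1-\xi_2}{\omega}|\le\frac R\delta\Big(2\delta^4+C\frac{R_{j+1}^2}{R^2}\Big)+\frac{4R_{j+1}}K\le(6+CK\delta)R_j\le7R_j .
\]
Consider
\[
\mathcal V(x,\xi)=\int\chi(R_{j+1}(x-y))\,u(y)e^{-i\inn y\xi}\dif y .
\]
For fixed $\xi$ its spectrum in $x$ lies in $B_{R_{j+1}}\cap(\spec u-\xi)$. By what we just proved, this set lies in a slab $\{\eta:|\inn\eta\omega-c_\xi|\le7R_j\}$. Therefore
\[
\mathcal V(x,\xi)=\int_\R\mathcal V(x-t\omega/R_j,\xi)\,e^{ic_\xi t/R_j}\vartheta(t)\dif t,
\]
and so $|\mathcal V(\cdot,\xi)|\le X_{\omega,R_j}|\mathcal V(\cdot,\xi)|$. By Plancherel's theorem, $\cN_{R_{j+1}}u(x)$ is a constant multiple of $\|\mathcal V(x,\cdot)\|_2$. Now \eqref{eq:submean} follows from Minkowski's inequality.

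\emph{Step 3: iteration over scales.} A function with bounded derivatives up to order $d+1$ is a pointwise multiplier of the Sobolev space $H^{-d-1}$. Hence it is a Fourier multiplier of $L^2(\chi^2\dif x)$. After dilation and translation this gives $\cN_{R_J}u\lc\cN_{R_J}g'$. By Lemma \ref{lem:local}(i) we obtain the case $j=J$ of
\begin{equation}\label{eq:iter}
\cN_{R_j}u\le\Lambda_j\sigma_{R_j}+f_j ,
\end{equation}
with $\Lambda_J\lc(R/R_J)^{a/2}$, $f_J\ge0$ and $\|f_J\|_2\lc\|g''\|_2$. Suppose \eqref{eq:iter} holds for $j+1$. By \eqref{eq:basic}, \eqref{eq:submean} and Lemma \ref{lem:tube},
\[
\cN_{R_j}u\lc\cN_{R_j}X_{\omega,R_j}\big(\Lambda_{j+1}\sigma_{R_{j+1}}+f_{j+1}\big)\lc\Lambda_{j+1}K^{b/2}\sigma_{R_j}+\cN_{R_j}X_{\omega,R_j}f_{j+1}.
\]
So \eqref{eq:iter} holds for $j$, with $\Lambda_j=C_1K^{b/2}\Lambda_{j+1}$ and $\|f_j\|_2\le C_1\|f_{j+1}\|_2$. The constant $C_1$ does not depend on $K$, and we now fix $K$ so that $C_1\le K^{\kappa/2}$.

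Take $L^2$ norms in \eqref{eq:iter} for $j=0$. Using $\|\sigma_{R_0}\|_2\lc R_0^{a/2}$, \eqref{eq:gpp} and $K^J\approx1/\delta$, we find
\[
\|u\|_2\lc K^{J\kappa/2}\big(K^{-J(a-b)/2}R^{a/2}+\delta R^{s/2}\big)\lc\delta^{\kappa/2}R^{a/2}.
\]
The number of directions $\omega$ does not depend on $R$. Hence the right side of \eqref{eq:split} is $\lc\delta^\kappa R^a=R^{s-\beta\kappa/2}$, and each $\partial_iq$ is negligible.
\end{proof}

\begin{corollary}\label{cor:positive}
Let $a>n(\cL)$. Let $e\in E$ be a unit vector, and let $\nu$ be a positive Radon measure with $\int\chi\dif\nu<\infty$ and $\cL(D)(e\nu)=0$. Then
\[
\|\poi_\eps\nu\|_{L^2(B_1)}\lc\eps^{-a/2}\int\chi\dif\nu,\qquad0<\eps\le1,
\]
with a constant independent of $e$, $\nu$ and $\eps$.
\end{corollary}

\begin{proof}
We have $\spec\nu\subset Z_e$. Each measure $|\phi(\cdot-z)|^2\nu$ has spectrum in $Z_e+B_1$, and so does their superposition $\chi\nu$. For a unit vector $e_0$, the cone $Z_{e_0}$ is the zero set of $|\cL(\xi)e_0|^2$. By Proposition \ref{prop:energy} and Lemma \ref{lem:local}(ii), some $Z_{e_0}^\eta$ has exponent $a$, and this cone contains $Z_e$ for $e$ near $e_0$. By compactness the cones $Z_e$ have exponent $a$ with a common constant. Since $\poi_\eps\nu\approx\nu_{1/\eps}$, the claim follows from \eqref{eq:comm}.
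\end{proof}

\section{Harmonic extensions: Proof of Theorem \ref{thm:poisson}}\label{sec:poisson}

We use two consequences of the formula for the Poisson kernel. For $g\ge0$ and $t'\ge t$,
\begin{equation}\label{eq:harnack}
\poi_tg(x)\lc\Big(1+\frac{|x-z|}t\Big)^{d+1}\poi_tg(z),\qquad \poi_{t'}g\le\frac{t'}t\,\poi_tg .
\end{equation}
Fix $a$ with $n(\cL)<a<b$. In the next two lemmas $0<\eps\le1/2$, the function $f\in L^1(\R^d;E)$ is nonzero and satisfies $\cL(D)f=0$, and
\[
g=\poi_\eps|f|,\qquad G=\poi_{2-\eps}|f|,\qquad \cD=G-|\poi_{2-\eps}f|\ge0 .
\]
Constants depend on $\eps$ only when this is indicated. They never depend on $f$.

\begin{lemma}\label{lem:compact}
There are constants $C_0$ and $C_\eps$ such that for all $x$,
\[
\|g\|_{L^2(x+B_1)}\le C_0\eps^{-a/2}G(x)+C_\eps\cD(x).
\]
\end{lemma}

\begin{proof}
We may take $x=0$. Let $P_t$ be the kernel of $\poi_t$. Suppose that for some $C_0$ and $\eps$ no constant $C_\eps$ works. Then there are functions $f_i$ as above with
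\[
\int P_{2-\eps}|f_i|=1,\qquad \big\|\poi_\eps|f_i|\big\|_{L^2(B_1)}>C_0\eps^{-a/2}+i\Big(1-\Big|\int P_{2-\eps}f_i\Big|\Big).
\]
The ratio $P_\eps(y-z)/P_{2-\eps}(z)$ is bounded for $y\in B_1$ and $z\in\R^d$, and it tends to $\eps/(2-\eps)\le1$ as $z\to\infty$. In particular the functions $\poi_\eps|f_i|$ are uniformly bounded on $B_1$. So, along a subsequence, $\int P_{2-\eps}f_i$ converges to a unit vector $e$. Since $|f_i-e|f_i||^2=2|f_i|(|f_i|-\inn e{f_i})$, the Cauchy--Schwarz inequality gives
\[
\int P_{2-\eps}\,\big|f_i-e|f_i|\big|\to0 .
\]
We may also assume that the probability measures $P_{2-\eps}|f_i|\dif z$ converge weakly on the one-point compactification of $\R^d$. Write the limit as $P_{2-\eps}\nu+c\,\delta_\infty$. Then $f_i\to e\nu$ as distributions, so $\cL(D)(e\nu)=0$. Also $\int\chi\dif\nu\lc1$, and $\lim_i\poi_\eps|f_i|\le\poi_\eps\nu+1$ on $B_1$. Bounded convergence and Corollary \ref{cor:positive} give $C_0\eps^{-a/2}\lc\eps^{-a/2}$. This is false if $C_0$ is large enough, independently of $\eps$.
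\end{proof}

Let $\tau=1/(2d+2)$. For a function $v\ge0$ and a number $h>0$ define the truncated mass
\[
\Phi(v,h)=\int_{\R^d}\frac{v}{1+(v/h)^\tau}\dif x .
\]
It is nondecreasing in $v$ and in $h$, and $0\le\Phi(v,h)\le\|v\|_1$.

\begin{lemma}\label{lem:step}
If $\eps$ is small enough, there are $c>0$ and $C_\eps$ such that for all $h>0$,
\[
c\,h\meas\{G>h\}\le\Phi(g,\eps^{-b}h)-\Phi(G,h)+C_\eps\int\cD .
\]
\end{lemma}

\begin{proof}
Write $\poi=\poi_{2-2\eps}$, so that $G=\poi g$. By \eqref{eq:harnack},
\begin{equation}\label{eq:slow}
G(x)^\tau\lc(1+|x-z|)^{1/2}G(z)^\tau .
\end{equation}
The Poisson kernel has a finite moment of order $1/2$, so $\poi(G^{-\tau})\le C_1G^{-\tau}$. Put
\[
y=C_1^{-1}(G/h)^\tau,\qquad r=C_1\eps^{b\tau}(g/G)^\tau,\qquad \varrho=\frac y{(1+y)^2}\le1 .
\]
Jensen's inequality for the concave increasing function $t/(1+t)$ gives
\[
\Phi(G,h)=\int g\,\poi\Big(\frac{(h/G)^\tau}{1+(h/G)^\tau}\Big)\le\int\frac g{1+y}.
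\]
On the other hand, $\Phi(g,\eps^{-b}h)=\int g/(1+yr)$. The function $r\mapsto1/(1+yr)$ lies above its tangent at $r=1$. Hence
\begin{equation}\label{eq:tangent}
\Phi(g,\eps^{-b}h)-\Phi(G,h)\ge\int\varrho g-C_1\eps^{b\tau}\int\varrho\,g^{1+\tau}G^{-\tau}.
\end{equation}

Since $\log\varrho$ is a $1$-Lipschitz function of $\log y$, \eqref{eq:slow} implies $\varrho(x)\lc(1+|x-z|)^{1/2}\varrho(z)$. Thus $\poi\varrho\lc\varrho$, and
\begin{equation}\label{eq:gain}
\int\varrho g\gc\int g\,\poi\varrho=\int\varrho G .
\end{equation}
Next, $\int_{x+B_1}g\lc G(x)$. By H\"older's inequality, Lemma \ref{lem:compact} and the inequality $t^{2\tau}\le1+t$,
\begin{align*}
G(x)^{-\tau}\int_{x+B_1}g^{1+\tau}&\le G(x)^{-\tau}\|g\|_{L^1(x+B_1)}^{1-\tau}\|g\|_{L^2(x+B_1)}^{2\tau}\\
&\lc G(x)\Big(C_0\eps^{-a/2}+C_\eps\frac{\cD(x)}{G(x)}\Big)^{2\tau}\lc\eps^{-a\tau}G(x)+C_\eps\cD(x).
\end{align*}
Multiply by $\varrho(x)$ and integrate. As $\varrho$ and $G$ vary by bounded factors on unit balls,
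\begin{equation}\label{eq:loss}
\int\varrho\,g^{1+\tau}G^{-\tau}\lc\eps^{-a\tau}\int\varrho G+C_\eps\int\cD .
\end{equation}
Since $b>a$, \eqref{eq:gain} and \eqref{eq:loss} show that for small $\eps$ the right side of \eqref{eq:tangent} is at least $c\int\varrho G-C_\eps\int\cD$. Finally, where $G>h$ we have $\varrho G\gc h(G/h)^{1-\tau}\ge h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poisson}]
We may assume $F\ne0$. Fix $\eps=2^{-N}$ as in Lemma \ref{lem:step}, and apply that lemma to $f(x)=(\poi_{2^{-k-N}}F)(2^{-k}x)$. Then $g(2^k\cdot)=G_{k+N}$. By the semigroup property, $G(2^k\cdot)\ge G_k$ and $\int\cD(2^kx)\dif x=\|G_{k+N}\|_1-\|G_{k-1}\|_1$. Since $h_{k+N}\ge\eps^{-b}h_k$, the monotonicity of $\Phi$ gives
\[
c\,h_k\meas\{G_k>h_k\}\le\Phi(G_{k+N},h_{k+N})-\Phi(G_k,h_k)+C_\eps\big(\|G_{k+N}\|_1-\|G_{k-1}\|_1\big).
\]
Sum over any finite interval of integers $k$. The right side telescopes, and $0\le\Phi(G_k,h_k)\le\|G_k\|_1\le\|F\|_\cM$. So the sum is at most $(N+C_\eps(N+1))\|F\|_\cM$.
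\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rearr}]
By \eqref{eq:harnack}, $\|G_k\|_\infty\lc G_k^\downarrow(2^{-kd})$, so we may assume $t\ge1$. Let $F\ne0$, $n(\cL)<b<d$ and $k_0\in\Z$. For $k\ge k_0$ put
\[
a_k=2^{-kd}G_k^\downarrow(2^{-kd}t),\qquad \bar a_k=\max_{k_0\le j\le k}2^{(b-d)(k-j)}a_j,\qquad h_k=2^{kd-1}\bar a_k ,
\]
and let $h_k=2^{b(k-k_0)}h_{k_0}$ for $k<k_0$. Then $h_{k+1}\ge2^bh_k$. If $\bar a_k=a_k$, then $h_k\meas\{G_k>h_k\}\ge ta_k/2$. The maximum defining $\bar a_k$ is attained at an index $j$ with $\bar a_j=a_j$. Summing a geometric series, we get
\[
\sum_{k\ge k_0}a_k\lc\sum_{j\ge k_0:\ \bar a_j=a_j}a_j\lc t^{-1}\|F\|_\cM .
\]
Now let $k_0\to-\infty$.
\end{proof}

We record the form of Theorem \ref{thm:poisson} that is used below. For a sequence $g=(g_k)$ of nonnegative functions set
\[
[g]_\ga=\sup_{\la>0}\la\sum_k2^{-k\ga}\meas\{g_k>\la2^{-k\ga}\},\qquad g_k^*=\sum_{j\in\Z}2^{-|j-k|}g_j .
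\]

\begin{proposition}\label{prop:star}
If $\ga\notin[-n(\cL),0]$ and $\cL(D)F=0$, then $[(G^*_k)]_\ga\lc\|F\|_\cM$.
\end{proposition}

\begin{proof}
The quantity $[g]_\ga$ does not change when the index $k$ is shifted. If $g_k^*(x)>t$, then $g_{k+i}(x)>c2^{|i|/2}t$ for some $i\in\Z$. Summing over $i$ gives $[g^*]_\ga\lc[g]_\ga$. So it suffices to bound $[(G_k)]_\ga$. For $\ga<-n(\cL)$ this is Theorem \ref{thm:poisson} with $h_k=\la2^{-k\ga}$.

For $\ga>0$ we use a covering argument. Let $g_k(x)=2^{kd}|F|(x+B_{2^{-k}})$. Then $G_k\le\poi_{2^{1-k}}|F|\lc g_k^*$. If $g_k(x)>\la2^{-k\ga}$, then $x\in3Q$ for a dyadic cube $Q$ of side $\ell(Q)=2^{-k}$ with $|F|(Q)>3^{-d}\la\ell(Q)^{d+\ga}$. The cubes satisfying this inequality have bounded size, so each lies in a maximal one, say $Q'$. Since $\ga>0$,
\[
\sum_{Q\subset Q'}\ell(Q)^{d+\ga}\lc\ell(Q')^{d+\ga}\lc\la^{-1}|F|(Q').
\]
The maximal cubes are disjoint, and so $[g]_\ga\lc\|F\|_\cM$.
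\end{proof}

\section{Embeddings}\label{sec:emb}

We prove that (i) implies (ii), (iii) and (iv) in Theorem \ref{thm:main}. For $\xi\ne0$ let
\[
A^\dagger(\xi)=(A(\xi)^*A(\xi))^{-1}A(\xi)^*,\qquad \pi(\xi)=A(\xi)A^\dagger(\xi).
\]
Then $\pi(\xi)$ is the orthogonal projection onto $A(\xi)V$. As in \cite{vs}, consider the homogeneous polynomial
\[
\cL(\xi)=\det\big(A(\xi)^*A(\xi)\big)\,(\mathrm{Id}-\pi(\xi)).
\]
Its kernel is $A(\xi)V$, so $n(\cL)=n(A)$. Let $u\in\BVA$ and $F=A(D)u$. The continuous function $\cL(\xi)\widehat F(\xi)$ vanishes for $\xi\ne0$, so $\cL(D)F=0$. Thus Proposition \ref{prop:star} applies for $\ga\notin[-n(A),0]$.

The function $L_ju$ is obtained from $\poi_{2^{-j}}F$ by the multiplier $i^{-m}A^\dagger(\xi)\varphi(2^{-j}\xi)e^{2^{-j}|\xi|}$. After rescaling this is a fixed function in $C_c^\infty(\R^d\setminus\{0\})$, and every Schwartz function is dominated by a multiple of the Poisson kernel. Therefore
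\begin{equation}\label{eq:Lj}
|\partial^\alpha L_ju|\lc2^{j(|\alpha|-m)}G_j,\qquad |\nabla\Delta^{-1}L_ju|\lc2^{-j(m+1)}G_j .
\end{equation}
The case $\alpha=0$ and Proposition \ref{prop:star} give (ii).

For (iv) let $2^{-k}\le|h|<2^{1-k}$ and expand $u=\sum_jL_ju$. For $j\le k$, \eqref{eq:Lj} and \eqref{eq:harnack} give $|\Delta_h^ML_ju(x)|\lc2^{-kM}2^{j(M-m)}G_j(x)$. For $j>k$ we bound each term of the difference by \eqref{eq:Lj} with $\alpha=0$. Since $M-m\ge1$ and $m\ge1$,
\[
|h|^{-m}|\Delta_h^Mu(x)|\lc\sum_{i=0}^MG_k^*(x+ih).
\]
Integrating first in $x$ and then in $h$, we see that the set in (iv) has $\nu_\ga$-measure $\lc\sum_k2^{-k\ga}\meas\{G_k^*>c\la2^{-k\ga}\}$. This proves (iv).

For the wavelet estimates let $\Pi_k$ be the projection onto the $k$th space of the multiresolution analysis. It reproduces polynomials of degree at most $m$, and the wavelets are orthogonal to these polynomials \cite{meyer-w}. Put
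\[
S_k=\sum_{j\in\Z}A(D)\Pi_kL_ju .
\]
The proof of the next lemma shows that this series converges absolutely. Consequently
\begin{equation}\label{eq:tele}
S_{k+1}-S_k=\sum_{I\in\cI_k}A(D)\big(c_I(u)\psi_I\big).
\end{equation}

\begin{lemma}\label{lem:coeff}
Let $C\ge1$ and $I\in\cI_k$. If the point $x'$ and the cube $Q_I$ are within distance $C2^{-k}$ of $x$, then
\[
|S_k(x')|+2^{kd}|c_I(u)|\lc_CG_k^*(x).
\]
\end{lemma}

\begin{proof}
Let $j>k$. Write $L_ju=\operatorname{div}\nabla\Delta^{-1}L_ju$ and integrate by parts once against the scaling functions and wavelets of level $k$. By \eqref{eq:Lj} and the second inequality in \eqref{eq:harnack},
\[
|A(D)\Pi_kL_ju(x')|+2^{kd}|c_I(L_ju)|\lc2^{(k-j)(m+1)}\poi_{2^{-k}}G_j(x)\lc2^{(k-j)m}G_j(x).
\]
Let $j\le k$. By \eqref{eq:Lj} and \eqref{eq:harnack}, within distance $O(2^{-k})$ of $x$ the function $L_ju$ differs from its Taylor polynomial of degree $m$ at $x'$ by $O(2^{-k(m+1)}2^jG_j(x))$. Applying $A(D)$ to this polynomial gives the constant $L_jF(x')$. Hence
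\[
|A(D)\Pi_kL_ju(x')-L_jF(x')|+2^{kd}|c_I(L_ju)|\lc2^{j-k}G_j(x).
\]
By \eqref{eq:harnack} it remains to show that $|\sum_{j\le k}L_jF|\lc G_k$. We may take $k=0$. Let $\varphi_0\in C_c^\infty$ agree with $\sum_{j\le0}\varphi(2^{-j}\cdot)$ away from $0$. The sum is obtained from $\poi_1F$ by the multiplier
\[
\varphi_0(\xi)e^{|\xi|}=2\varphi_0(\xi)\cosh|\xi|-\varphi_0(\xi)e^{-|\xi|}.
\]
The first term on the right is in $C_c^\infty$. The kernel of the second is the Poisson integral of a Schwartz function. Both kernels are $O((1+|x|)^{-d-1})$, which gives the bound.
\end{proof}

If $I\in\cI_k$ and $|c_I(u)|>\la w_I$, then $G_k^*>c\la2^{-k\ga}$ on $Q_I$ by Lemma \ref{lem:coeff}. Since $w_I=2^{-k\ga}\meas Q_I$, Proposition \ref{prop:star} gives (iii).

\section{Non-embeddings}\label{sec:nonemb}

All negative statements come from one family of examples. For the gradient, examples of Cantor type were used in \cite{cddd,bm,bsvy}. Write $s(p)=m+\ga/p'$.

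\begin{proposition}\label{prop:example}
Let $-n(A)\le\ga\le0$. There are $u_N\in\cS_\infty$ such that, for large $N$,
\begin{gather}
\|u_N\|_{\dot B^{s(p)}_{p,p}}\lc N^{1/p}\quad(1\le p\le\infty),\qquad \|u_N\|_{\cB^{s(p)}_p(\ga,\infty)}\gc N^{1/p}\quad(1\le p<\infty),\label{eq:ex1}\\
\|A(D)u_N\|_1\lc1\ \text{ if }\ga<0,\qquad \|A(D)u_N\|_1\lc N^{1/2}\ \text{ if }\ga=0.\label{eq:ex2}
\end{gather}
\end{proposition}

\begin{proof}
Let $n=n(A)$. Choose a subspace $W$ of dimension $n$ and a unit vector $e$ with $\pi(\xi)e=e$ on $W\setminus\{0\}$. Write $x=(x',x'')\in W\times W^\perp$.

If $\ga<0$, let $\sigma$ be a compactly supported probability measure on $W$ with $\sigma(x'+B_r)\approx r^{n+\ga}$ for $x'$ in its support and $0<r\le1$. A point mass or a product of Cantor measures will do. If $\ga=0$, let
\[
\sigma=\eta'(x')\sum_{j=1}^N\cos(2^jx'_1),
\]
where $\eta'\ne0$ is a real Schwartz function on $W$ with spectrum in $B_{1/2}$. By the Cauchy--Schwarz inequality and orthogonality, $\|\sigma\|_1\lc\|(1+|x'|^2)^n\sigma\|_2\lc N^{1/2}$.

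Let $g=\sigma\otimes\eta$, where $\eta\ne0$ is a real Schwartz function on $W^\perp$ with spectrum in $B_1$; if $n=d$ let $g=\sigma$. For $k\ge0$, any fixed $R_0\ge2$ and large $N$ we have
\begin{equation}\label{eq:gprop}
\|L_kg\|_1\lc1,\qquad\|L_kg\|_\infty\lc2^{-k\ga},\qquad\int_{R_0\le|\xi|\le2^N}|\xi|^\ga|\widehat g|^2\dif\xi\gc N .
\end{equation}
For $\ga=0$ this is clear, because the terms of $\sigma$ have lacunary spectra. For $\ga<0$ the first bound is trivial and the second follows from $|g|(x+B_r)\lc r^{d+\ga}$. For the third, in the notation of \S\ref{sec:energy} on $W$, we have $\|\sigma_R\|_2^2\approx\int\sigma_R\dif\sigma\approx R^{-\ga}$ for $R\ge1$. By \eqref{eq:planch} there is $C$ such that each annulus $R\le|\xi'|\le CR$ with $R\ge1$ contributes $\gc1$ to $\int|\xi'|^\ga|\widehat\sigma|^2\dif\xi'$. This gives the third bound.

Define $u_N$ by
\[
\widehat{u_N}(\xi)=i^{-m}A^\dagger(\xi)e\;\widehat g(\xi)\sum_{k=1}^N\varphi(2^{-k}\xi).
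\]
The function $(\mathrm{Id}-\pi(\xi))e$ is smooth away from $0$, is homogeneous of degree $0$, and vanishes on $W\setminus\{0\}$. So it can be written as $\sum_l\xi''_lr_l(\xi)$, with $r_l$ smooth away from $0$ and homogeneous of degree $-1$. Therefore
\[
\|A(D)u_N\|_1\lc\Big\|\sum_{k=1}^NL_kg\Big\|_1+\sum_{k=1}^N2^{-k}\|\nabla_{x''}g\|_\cM\lc\|\sigma\|_\cM ,
\]
which is \eqref{eq:ex2}.

Let $U(x,k)=2^{k(m+\ga)}|L_ku_N(x)|$. The two norms in \eqref{eq:ex1} are those of $U$ in $L^p(\mu_\ga)$ and $L^{p,\infty}(\mu_\ga)$. The function $U$ vanishes unless $0\le k\le N+1$, so \eqref{eq:gprop} gives $U\lc1$ and $\int U\dif\mu_\ga\lc N$. This proves the upper bounds. On the support of $\widehat g$ we have $|\xi''|\le1$. If $R_0$ is large, then $|\pi(\xi)e|\ge1/2$ at the points of this support with $|\xi|\ge R_0$, and hence $|A^\dagger(\xi)e|\gc|\xi|^{-m}$ there. By Plancherel's theorem and \eqref{eq:gprop},
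\[
N\lc\int U^2\dif\mu_\ga\le c\int U\dif\mu_\ga+\|U\|_\infty^2\,\mu_\ga\{U>c\}.
\]
For small $c$ it follows that $\mu_\ga\{U>c\}\gc N$, which proves the lower bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, conclusion]
Let $\ga\in[-n(A),0]$. Each of (ii), (iii), (iv) bounds the weak $L^1$ quasi-norm of a function $\mathcal Tu$ by $C\|A(D)u\|_\cM$. This function is $2^{k(m+\ga)}L_ku(x)$, $c_I(u)/w_I$ or $|h|^{-m-\ga}\Delta_h^Mu(x)$, and the measure is $\mu_\ga$, the weights $w_I$ or $\nu_\ga$, respectively. For $p>1$ close to $1$ we have $0<s(p)\le m$, and then $\|\mathcal Tu\|_p\approx\|u\|_{\dot B^{s(p)}_{p,p}}$ for $u\in\cS_\infty$. This holds by definition, by \eqref{eq:wavBesov}, and by the characterization of Besov spaces by differences (see \cite[Proposition 2.1]{dssvy}), respectively. Take two such exponents $p<p_0$ and write $\frac1p=\theta+\frac{1-\theta}{p_0}$. If one of (ii)--(iv) held, we would get
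\[
N^{1/p}\lc\|\mathcal Tu_N\|_p\lc\|\mathcal Tu_N\|_{1,\infty}^\theta\|\mathcal Tu_N\|_{p_0}^{1-\theta}\lc N^{1/p-\theta/2},
\]
which is false for large $N$.
\end{proof}

\section{Interpolation: Proof of Theorem \ref{thm:interp}}\label{sec:interp}

We use two results of \cite{dssvy}. By Theorem 1.14 there, under \eqref{eq:param},
\begin{equation}\label{eq:dssvy1}
[\dot B^{s_0}_{p_0,p_0},\dot B^m_{1,1}]_{\theta,r}=\cB^s_p(\ga,r).
\end{equation}
By Theorem 1.4(ii) there, for $\ga\ne0$, $s\in\R$, $1<p<\infty$ and $1\le q\le\infty$,
\begin{equation}\label{eq:dssvy2}
\cB^s_p(\ga,1)\hookrightarrow\dot F^s_{p,q}\hookrightarrow\cB^s_p(\ga,\infty).
\end{equation}
Note that \eqref{eq:param} gives $s_0=s(p_0)$ and $s=s(p)$.

Let $\ga\notin[-n(A),0]$. The linear map $u\mapsto2^{k(m+\ga)}L_ku(x)$ sends $\dot B^{s_0}_{p_0,p_0}$ to $L^{p_0}(\mu_\ga)$ and, by Theorem \ref{thm:main}, $\BVA$ to $L^{1,\infty}(\mu_\ga)$. Since $[L^{p_0},L^{1,\infty}]_{\theta,r}=L^{p,r}$ \cite[Theorem 5.3.1]{BL}, the interpolation space embeds in $\cB^s_p(\ga,r)$. The reverse embedding follows from \eqref{eq:dssvy1} and $\dot B^m_{1,1}\hookrightarrow\BVA$.

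Whenever the identity in Theorem \ref{thm:interp} holds, we have
\begin{equation}\label{eq:mult}
\|u\|_{\cB^s_p(\ga,r)}\lc\|A(D)u\|_\cM^\theta\|u\|_{\dot B^{s_0}_{p_0,p_0}}^{1-\theta}.
\end{equation}
For $\ga\in[-n(A),0]$ this fails even with $r=\infty$. Indeed, for the functions $u_N$ of Proposition \ref{prop:example} it would give $N^{1/p}\lc N^{1/p-\theta/2}$. \qed

\begin{proof}[Proof of Corollary \ref{cor:GN}]
For (i), combine \eqref{eq:dssvy2} with the validity of \eqref{eq:mult} for $r=1$ when $\ga\notin[-n(A),0]$, and with its failure for $r=\infty$ otherwise.

For (ii) let $\ga=-\alpha p'$ and $U(x,k)=2^{k\ga}L_kF(x)$. By Proposition \ref{prop:star}, $\|U\|_{L^{1,\infty}(\mu_\ga)}\lc\|F\|_\cM$. By \eqref{eq:dssvy2},
\[
\|F\|_{\dot F^{-\alpha}_{p,2}}\lc\|U\|_{L^{p,1}(\mu_\ga)}\lc\|U\|_{L^{1,\infty}(\mu_\ga)}^{1/p}\|U\|_\infty^{1/p'}.
\]
The left side is comparable to $\|(-\Delta)^{-\alpha/2}F\|_p$, and $\|U\|_\infty=\|F\|_{\dot B^\ga_{\infty,\infty}}$.
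\end{proof}

\section{Wavelet thresholding}\label{sec:thresh}

\begin{proof}[Proof of Theorem \ref{thm:thresh}(i)]
Let $F=A(D)u$ and $c_I=c_I(u)$. We enlarge the set of retained coefficients so that the partial sums $S_k$ are small on its boundary, and then sum by parts in $k$.

Choose $C_*$ such that, for $I\in\cI_k$, the support of $\psi_I$ lies within distance $C_*2^{-k}$ of $Q_I$. For a dyadic cube $Q$ of side $2^{-k}$ let
\[
\beta_Q=\sup_Q\big(|S_k|+|S_{k+1}|\big)+2^{kd}\max\big\{|c_I|:I\in\cI_k,\ \dist(Q_I,Q)\le C_*2^{-k}\big\}.
\]
Let $\cE_k$ be the set of such cubes with $\beta_Q>\la2^{-k\ga}$, and let $\Omega_k$ be their union. By Lemma \ref{lem:coeff}, $\beta_Q\lc\inf_QG_k^*$. So Proposition \ref{prop:star} gives
\begin{equation}\label{eq:count}
\la\sum_k2^{-k(d+\ga)}\#\cE_k=\la\sum_k2^{-k\ga}\meas\Omega_k\lc\|F\|_\cM .
\end{equation}

Fix integers $k_0<k_1$, and let $v$ be the part of the series $T_\la u$ with levels $k_0\le k<k_1$. By \eqref{eq:tele},
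\begin{equation}\label{eq:compare}
A(D)v-\sum_{k_0\le k<k_1}\one_{\Omega_k}(S_{k+1}-S_k)=\sum_{k_0\le k<k_1}\sum_{I\in\cI_k}\big(\one_{\{|c_I|>\la w_I\}}-\one_{\Omega_k}\big)A(D)(c_I\psi_I).
\end{equation}
If $|c_I|>\la w_I$, then the support of $\psi_I$ lies in $\Omega_k$, and the term with index $I$ vanishes. Otherwise the term has $L^1$ norm $O(\la w_I)$, and it vanishes unless the support of $\psi_I$ meets a cube of $\cE_k$. There are $O(\#\cE_k)$ such indices in $\cI_k$. By \eqref{eq:count}, the right side of \eqref{eq:compare} has $L^1$ norm $\lc\|F\|_\cM$.

Summation by parts gives
\[
\sum_{k_0\le k<k_1}\one_{\Omega_k}(S_{k+1}-S_k)=\one_{\Omega_{k_1-1}}S_{k_1}-\one_{\Omega_{k_0}}S_{k_0}+\sum_{k_0<k<k_1}(\one_{\Omega_{k-1}}-\one_{\Omega_k})S_k .
\]
For the first two terms we use $\|S_k\|_1\lc\|G_k^*\|_1\lc\|F\|_\cM$. A point in the symmetric difference of $\Omega_{k-1}$ and $\Omega_k$ lies in a cube of side $2^{1-k}$ outside $\cE_{k-1}$ or in a cube of side $2^{-k}$ outside $\cE_k$. In both cases $|S_k|\lc\la2^{-k\ga}$ at that point. By \eqref{eq:count}, the last sum also has $L^1$ norm $\lc\|F\|_\cM$.

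Thus $\|A(D)v\|_1\lc\|F\|_\cM$ uniformly in $k_0$ and $k_1$. As $k_0\to-\infty$ and $k_1\to\infty$ we have $v\to T_\la u$ in $\cS'_\infty$. The assertion follows from the weak* compactness of bounded sets of measures.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:thresh}(ii)]
Let $f=v+z$ with $J=J_\la(f,v)<\infty$. Put $v_I=|c_I(v)|/w_I$ and $z_I=|c_I(z)|/w_I$. By Theorem \ref{thm:main}(iii) and \eqref{eq:wavBesov},
\begin{equation}\label{eq:vz}
\sup_{t>0}\ t\sum_{v_I>t}w_I\lc J,\qquad \la^{1-p}\sum_Iw_Iz_I^p\lc J .
\end{equation}
The coefficients of $f-T_\la f$ are at most $w_I(\min\{v_I,\la\}+z_I)$ in size. Since $p>1$,
\[
\sum_Iw_I\min\{v_I,\la\}^p\lc J\int_0^\la t^{p-2}\dif t\lc\la^{p-1}J .
\]
Hence $\la^{1-p}\|f-T_\la f\|_{\dot B^s_{p,p}}^p\lc J$.

Let $\Gamma=\{I:\max\{v_I,z_I\}>\la/2\}$. By \eqref{eq:vz}, $\la\sum_\Gamma w_I\lc J$. The coefficients of $T_\la f-T_\la v$ vanish outside $\Gamma$. On $\Gamma$ they are at most $w_I(2\la+z_I)\le w_I(3\la+\la^{1-p}z_I^p)$ in size. So their $\ell^1$ norm is $\lc J$, and therefore $\|A(D)(T_\la f-T_\la v)\|_\cM\lc J$. Finally, $\|A(D)T_\la v\|_\cM\lc J$ by part (i).
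\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:jackson}]
Take $\ga=-d$, so that $w_I=1$ and $s(q)=j$. Suppose that $A(D)$ is not canceling. Then Proposition \ref{prop:example} and \eqref{eq:dssvy2} give functions with $\|A(D)u\|_1\lc1$ and $\|D^ju\|_q\approx\|u\|_{\dot F^j_{q,2}}$ arbitrarily large. So the estimate fails for $N=0$.

Suppose that $A(D)$ is canceling and $\|A(D)u\|_\cM=1$. By Theorem \ref{thm:main}(iii), the $i$th largest coefficient is $O(1/i)$. We now follow Temlyakov \cite{tem}. For $I\in\cI_k$ we have $|D^j\psi_I|\lc2^{kd/q}\one_{CQ_I}$, and at each level the cubes $CQ_I$ have bounded overlap. For a finite set $\Gamma$ of indices, the finest level present at a point therefore dominates the sum there. Writing $k(I)$ for the level of $I$, we get
\[
\int\Big(\sum_{I\in\Gamma}|D^j\psi_I|\Big)^q\lc\int\sum_{I\in\Gamma}2^{k(I)d}\one_{CQ_I}\lc\#\Gamma .
\]
Group the terms of $u-\cG_Nu$ into dyadic blocks according to the rank of their coefficients. This gives
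\[
\|D^j(u-\cG_Nu)\|_q\lc\sum_{l\ge0}\big(2^l(1+N)\big)^{1/q-1}\lc(1+N)^{-(m-j)/d}.
\]
Finally let $N\ge1$, and let $\la$ be the size of the $N$th largest coefficient. If $\la=0$, then $\cG_Nu=u$. Otherwise $\cG_Nu-T_\la u$ has at most $N$ coefficients, each of size $\la\lc1/N$. So $\|A(D)\cG_Nu\|_\cM\lc1$ by Theorem \ref{thm:thresh}(i).
\end{proof}

\end{document}
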